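\documentclass{amsart}

\usepackage{amsmath, amssymb, mathrsfs}

\numberwithin{equation}{section}

\newcommand{\GL}{{\rm GL}}
\newcommand{\TI}{{}^\otimes{\rm I}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\gA}{\gamma_{\mathcal{A}}}

\begin{document}

\title{Characterization of Asai $\gamma$-factors: a proof via a split place}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $E/F$ be a separable quadratic extension of local fields of characteristic $p$. Henniart and Lomel\'i proved that a few local properties and a global functional equation force the Asai $\gamma$-factor of a representation of $\GL_n(E)$ to be the Galois $\gamma$-factor of the tensor induction of its parameter. The existing proofs globalize a cuspidal representation while controlling its ramification at every other place. We show that this is unnecessary. At a split place the Asai factor is a Rankin-Selberg factor, so any ramification is allowed there, and the most elementary Poincar\'e series is enough.
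\end{abstract}

\maketitle

\section{Introduction}

Let $E/F$ be a separable quadratic extension of non-archimedean local fields of characteristic $p$, and fix a non-trivial character $\psi$ of $F$. A smooth irreducible representation $\pi$ of $\GL_n(E)$ has an Asai $\gamma$-factor, which comes from the Langlands-Shahidi method \cite{luis,ls}. It also has a Langlands parameter $\sigma(\pi)$ \cite{lrs}, whose tensor induction $\TI(\sigma(\pi))$ is a Weil-Deligne representation of $\W_F$. In \cite{hl}, Henniart and Lomel\'i obtain the equality
\begin{equation} \label{maineq}
   \gamma_{E/F}(s,\pi,r_{\mathcal{A}},\psi) = \gamma_F^{\rm Gal}(s,\TI(\sigma(\pi)),\psi).
\end{equation}
They derive it from their main result, Theorem~3.3 of \cite{hl}, which says that the Galois factors are the only ones satisfying a list of local properties and a global functional equation. In this paper we give a simpler proof of that theorem, for every $p$, every $n$ and every $\pi$. For \eqref{maineq} in characteristic zero, see \cite{he10,shank}.

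The known proofs realize a cuspidal $\pi$ as a local component of a cuspidal automorphic representation $\Pi$, apply the global Langlands correspondence \cite{laff}, and compare two functional equations. The work lies in making $\Pi$ so mildly ramified, at \emph{all} the remaining places, that the equality is already available there. In \cite{hl} this takes two rounds: a construction of Grunwald-Wang type treats the tame case, and the theorem of Gabber and Katz \cite{katz} reduces the general case to the tame one. The shortest route that we know in the literature uses instead the globalization theorem of \cite{hlrs}, as extended by Gan and Lomel\'i \cite{gl} (see also Lemma~3.1 of \cite{ls}). There, a Poincar\'e series is shown to be non-zero with only Iwahori and pro-$p$ Iwahori level structures. The theory of depth zero types then shows that the remaining components of $\Pi$ lie in principal series.

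As the introduction to \cite{gl} explains, such results are needed for general Langlands-Shahidi factors because a function field has no archimedean place, where the answer would be known in advance. Our observation is that in the Asai case a split place can play this role. There the Asai factor is a Rankin-Selberg factor, and the local Langlands correspondence preserves it for arbitrary representations. So we choose the global quadratic extension to be split at $\infty$, and shrink the level at one place above $\infty$ until the Poincar\'e series, evaluated at the identity, has a single term. The proof uses neither the Gabber-Katz theorem, nor the construction of a gr\"ossencharacter, nor types or Iwahori subgroups. It makes no distinction between tame and wild ramification and no induction on $n$. Like the earlier proofs, it relies on the Langlands correspondence and on the functional equation of Galois $L$-functions, which we recall in \S~2.

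Both ingredients have a history. The Poincar\'e series of Lemma~3.4 is that of Appendice~1 of \cite{he83}, and we include the short argument. In characteristic zero, troublesome places have been made to split in order to study the Asai zeta integrals: Kable \cite{kable} does this with the archimedean places, and Beuzart-Plessis \cite{bp} with an auxiliary finite place. What we add is that these two ideas can replace the globalization theorems above.

We also complete the argument of \cite{hl} at one point. The multiplicativity assumed in its Theorem~3.3 concerns only Langlands quotients, so it reduces the problem to essentially square integrable representations and not to cuspidal ones. We reach the former in one paragraph, by tensoring with a Kloosterman sheaf. That paragraph can be omitted if multiplicativity is also known for generic constituents, as it is for the factors in \eqref{maineq}; see \S~4.1. Remark~3.6 compares our hypotheses with the printed ones, from which a Langlands constant is missing. The equality of $L$-functions and root numbers is recalled in \S~4.2.

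\section{Galois $\gamma$-factors and tensor induction}

\noindent{\bf 2.1} Following \cite{hl}, we write $\mathscr{A}_{\rm quad}(p)$ for the class of all triples $(E/F,\pi,\psi)$ as in the introduction, and call $n$ the degree of the triple. The residue field of $F$ has $q$ elements. We write $\omega_\pi$ for the central character of $\pi$, a tilde for contragredients, and ${\rm conj}$ for the action of the non-trivial automorphism of $E/F$. Let $\eta_{E/F}$ be the quadratic character of $F^\times$ attached to $E$, and put $\psi_E = \psi \circ {\rm Tr}_{E/F}$ and $\psi^a(x) = \psi(ax)$.

A Weil-Deligne representation $\tau$ of $\W_F$ has the $\gamma$-factor
\begin{equation*}
   \gamma_F^{\rm Gal}(s,\tau,\psi) = \varepsilon(s,\tau,\psi) L(1-s,\widetilde{\tau})/L(s,\tau),
\end{equation*}
formed with the self-dual measure \cite{d,t}. It is a non-zero element of $\mathbb{C}(q^{-s})$, it is multiplicative in exact sequences, and it does not depend on the monodromy operator. Moreover, for $a \in F^\times$ and for a Weil-Deligne representation $\tau'$ of $\W_E$,
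\begin{align}
   \gamma_F^{\rm Gal}(s,\tau,\psi^a) & = \det\tau(a) \left| a \right|_F^{(s-\frac{1}{2})\dim\tau} \gamma_F^{\rm Gal}(s,\tau,\psi), \label{psi} \\
   \gamma_F^{\rm Gal}(s,{\rm Ind}_E^F \tau',\psi) & = \lambda(E/F,\psi)^{\dim\tau'} \gamma_E^{\rm Gal}(s,\tau',\psi_E). \label{ind}
\end{align}
Here $\lambda(E/F,\psi) = \varepsilon(\frac{1}{2},\eta_{E/F},\psi)$ is the Langlands constant.

\bigskip

\noindent{\bf 2.2} Let $H$ be a subgroup of index two in a group $G$, let $\theta \in G - H$, and let $\sigma$ be a representation of $H$ on a space $V$. The tensor induction $\TI(\sigma)$ is the representation of $G$ on $V \otimes V$ in which $h \in H$ acts by $\sigma(h) \otimes \sigma(\theta^{-1}h\theta)$ and $\theta$ acts by $x \otimes y \mapsto \sigma(\theta^2)y \otimes x$. Its isomorphism class does not depend on $\theta$. We apply this to local Weil-Deligne groups and to global Weil groups. In the local case the definition gives
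\begin{align}
   \TI \Big( \bigoplus_i \sigma_i \Big) & \simeq \bigoplus_i \TI(\sigma_i) \oplus \bigoplus_{i<j} {\rm Ind}_E^F(\sigma_i \otimes \sigma_j^{\rm conj}), \label{sum} \\
   \det \TI(\sigma) & = \eta_{E/F}^{n(n-1)/2} \left( \det\sigma \vert_{F^\times} \right)^n, \qquad n = \dim \sigma. \label{det}
\end{align}
For \eqref{det}, note that the flip of $V \otimes V$ has determinant $(-1)^{n(n-1)/2}$, and that the transfer corresponds to the inclusion $F^\times \subset E^\times$. In particular $\TI(\chi) = \chi\vert_{F^\times}$ for a character $\chi$.

\bigskip

\noindent{\bf 2.3. The local correspondence.} The map $\pi \mapsto \sigma(\pi)$ is a bijection from the classes of smooth irreducible representations of $\GL_n(E)$ to those of $n$-dimensional Frobenius semisimple Weil-Deligne representations of $\W_E$; see \cite{lrs} and \S~2 of \cite{he02}. It is class field theory for $n=1$. It is compatible with isomorphisms of fields, twists and contragredients, and $\det\sigma(\pi) = \omega_\pi$. The Rankin-Selberg factors of \cite{jpss} satisfy
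\begin{equation} \label{pairs}
   \gamma_E(s,\pi \times \pi',\psi_E) = \gamma_E^{\rm Gal}(s,\sigma(\pi) \otimes \sigma(\pi'),\psi_E)
\end{equation}
for all $\pi$ and $\pi'$, and likewise for any local field of characteristic $p$ and any non-trivial additive character.

If $\pi_1, \ldots, \pi_d$ are quasi-tempered with non-increasing exponents, the representation parabolically induced from $\pi_1 \otimes \cdots \otimes \pi_d$ has a unique irreducible quotient. This is the Langlands quotient, and its parameter is $\bigoplus \sigma(\pi_i)$. Every $\pi$ arises in this way with the $\pi_i$ essentially square integrable. The representation $\pi$ is unramified if and only if $\sigma(\pi)$ is, and then these $\pi_i$ are characters. Finally, an essentially square integrable representation has parameter $\sigma(\rho) \otimes {\rm Sp}_m$, where $\rho$ is cuspidal and ${\rm Sp}_m$ is the special representation of dimension $m$.

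\bigskip

\noindent{\bf 2.4. The global correspondence.} Fix a prime $\ell \neq p$ and an isomorphism $\overline{\mathbb{Q}}_\ell \simeq \mathbb{C}$. Let $k$ be a global function field of characteristic $p$. Its $\ell$-adic representations are understood to be unramified almost everywhere. If $R$ is one of them, $R_v$ denotes the Frobenius semisimple Weil-Deligne representation that it defines at a place $v$. Cuspidal automorphic representations are not required to be unitary.

\begin{itemize}
\item[(A)] (\cite{laff}, Th\'eor\`eme~VI.9 and Corollaire~VII.5). \emph{There is a bijection $\Pi \leftrightarrow \Sigma$ between cuspidal automorphic representations of $\GL_n(\A_k)$ and irreducible $n$-dimensional $\ell$-adic representations of $\W_k$, such that $\sigma(\Pi_v) \simeq \Sigma_v$ at every place $v$.}

\item[(B)] (Grothendieck's functional equation, with the product formula of \cite{lau}, Th\'eor\`eme~3.2.1.1). \emph{Let $R$ be an $\ell$-adic representation of $\W_k$ and $\Psi$ a non-trivial character of $\A_k/k$, both unramified outside a finite set $S$. Then the partial $L$-functions of $R$ and $\widetilde{R}$ are non-zero rational functions of $p^{-s}$, and}
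\begin{equation*}
   L^S(s,R) = \prod_{v \in S} \gamma_{k_v}^{\rm Gal}(s,R_v,\Psi_v) \, L^S(1-s,\widetilde{R}).
\end{equation*}
\end{itemize}

The references work with Galois groups and, in (A), with central characters and determinants of finite order. The statements above follow by twisting with powers of the id\`ele norm, after passing to irreducible constituents in (B). Indeed, an irreducible representation of $\W_k$ has such a twist which has determinant of finite order and extends to the Galois group (\cite{weil2}, 1.3.4 and 1.3.14).

\section{Uniqueness of Asai factors}

\noindent{\bf 3.1} A \emph{rule} attaches to each $(E/F,\pi,\psi) \in \mathscr{A}_{\rm quad}(p)$ a function $\gA(s,\pi,\psi) \in \mathbb{C}(q^{-s})$. We number its possible local properties as in \cite{hl}. In each of them, $(E/F,\pi,\psi)$ is an arbitrary triple of degree $n$.

\begin{itemize}
\item[(i)] (Naturality). \emph{The factor is unchanged when $\pi$ and $\psi$ are transported by an isomorphism of extensions of local fields $E'/F' \simeq E/F$.}

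\item[(ii)] (Isomorphism). \emph{The factor depends on $\pi$ only through its isomorphism class.}

\item[(iii)] (Class field theory). \emph{If $\pi$ is a character $\chi$ of $E^\times$, the factor is Tate's $\gamma_F(s,\chi\vert_{F^\times},\psi)$.}

\item[(iv)] (Dependence on $\psi$). \emph{For $a \in F^\times$,}
\begin{equation*}
   \gA(s,\pi,\psi^a) = \eta_{E/F}(a)^{n(n-1)/2} \, \omega_\pi(a)^n \left| a \right|_F^{n^2(s-\frac{1}{2})} \gA(s,\pi,\psi).
\end{equation*}

\item[(v)] (Multiplicativity). \emph{If $\pi$ is the Langlands quotient attached to quasi-tempered representations $\pi_1, \ldots, \pi_d$ of degrees $n_1, \ldots, n_d$, then}
\begin{equation*}
   \gA(s,\pi,\psi) = \prod_{i} \gA(s,\pi_i,\psi) \prod_{i<j} \lambda(E/F,\psi)^{n_in_j} \gamma_E(s,\pi_i \times \pi_j^{\rm conj},\psi_E).
\end{equation*}

\item[(vi)] (Unramified twists). \emph{For $s_0 \in \mathbb{C}$,}
\begin{equation*}
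   \gA(s,\pi \otimes \left| \det \right|_E^{s_0/2},\psi) = \gA(s+s_0,\pi,\psi).
\end{equation*}
\end{itemize}

\noindent{\bf 3.2} The last property is global. Take a separable quadratic extension $K/k$ of global function fields of characteristic $p$, a non-trivial character $\Psi$ of $\A_k/k$, and a cuspidal automorphic representation $\Pi$ of $\GL_n(\A_K)$. If a place $v$ of $k$ does not split in $K$, then $(K_v/k_v,\Pi_v,\Psi_v)$ belongs to $\mathscr{A}_{\rm quad}(p)$. If $v$ splits into $w$ and $w'$, the local factor is prescribed, as in \cite{hl}, to be
\begin{equation} \label{split}
   \gA(s,\Pi_v,\Psi_v) = \gamma_{k_v}(s,\Pi_w \times \Pi_{w'},\Psi_v).
\end{equation}
At an unramified place, $L(s,\Pi_v,r_{\mathcal{A}})$ is obtained by applying the Asai representation to the Satake parameter. That is, it is the $L$-factor of $\TI(\sigma(\Pi_v))$ if $v$ is inert, and of $\sigma(\Pi_w) \otimes \sigma(\Pi_{w'})$ if $v$ is split. We write $L^S$ for the product of these factors over $v \notin S$.

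\begin{itemize}
\item[(vii)] (Global functional equation). \emph{For all such data, and every finite set $S$ of places of $k$ outside of which $K/k$, $\Pi$ and $\Psi$ are unramified,}
\begin{equation*}
   L^S(s,\Pi,r_{\mathcal{A}}) = \prod_{v \in S} \gA(s,\Pi_v,\Psi_v) \, L^S(1-s,\widetilde{\Pi},r_{\mathcal{A}}).
\end{equation*}
\end{itemize}

\bigskip

\noindent{\bf 3.3. Theorem.} \emph{There is exactly one rule on $\mathscr{A}_{\rm quad}(p)$ with properties (i)--(v) and (vii). It also has property (vi), and it is given by}
\begin{equation} \label{thm}
   \gA(s,\pi,\psi) = \gamma_F^{\rm Gal}(s,\TI(\sigma(\pi)),\psi).
\end{equation}

\bigskip

We use the following classical lemma, in which nothing is asked of $\Pi$ at the place $w_1$.

\bigskip

\noindent{\bf 3.4. Lemma.} \emph{Let $w_0$ and $w_1$ be distinct places of a global function field $K$, and let $\pi$ be an irreducible cuspidal representation of $\GL_n(K_{w_0})$. There is a cuspidal automorphic representation $\Pi$ of $\GL_n(\A_K)$, unramified outside $\{w_0,w_1\}$, with $\Pi_{w_0} \simeq \pi$.}

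\medskip

\noindent\emph{Proof.} Write $G = \GL_n$, and view a uniformizer $\varpi$ of $K_{w_0}$ as a central element of $G(\A_K)$. We may twist by a power of $\left| \det \right|$, since this can be undone globally without adding ramification. So assume $\omega_\pi(\varpi) = 1$. Fix vectors $x_0 \in \pi$ and $y \in \widetilde{\pi}$ with $\langle x_0,y \rangle = 1$, and an open subgroup $U$ of $G(\mathcal{O}_{w_1})$. For $x \in \pi$ and $g \in G(\A_K)$, put
\begin{equation*}
   f_x(g) = \langle \pi(g_{w_0})x,y \rangle \, \mathbf{1}_U(g_{w_1}) \prod_{w \neq w_0,w_1} \mathbf{1}_{G(\mathcal{O}_w)}(g_w),
   \qquad P_x(g) = \sum_{\xi \in G(K)} f_x(\xi g).
\end{equation*}
As $\pi$ is cuspidal, the support of $f_x$ is compact modulo $\varpi^{\mathbb{Z}}$. It therefore meets each fibre of $\left| \det \right|$ in a compact set. Since $G(K)$ is discrete and $\left| \det \right| = 1$ on it, the sum is finite, locally uniformly in $g$. In particular only finitely many $\xi \in G(K)$ have $f_{x_0}(\xi) \neq 0$. Shrink $U$ so that it contains none of them except $\xi = 1$. Then $P_{x_0}(1) = 1$.

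Let $N$ be the unipotent radical of a proper parabolic subgroup of $G$. Unfolding gives
\begin{equation*}
   \int_{N(K) \backslash N(\A_K)} P_x(ug) \, du = \sum_{\xi \in G(K)/N(K)} \int_{N(\A_K)} f_x(\xi u g) \, du.
\end{equation*}
In each integral on the right, the factor at $w_0$ is the value at $\pi(g_{w_0})x$ of an $N(K_{w_0})$-invariant linear form on $\pi$. It vanishes because $\pi$ is cuspidal.

Thus $x \mapsto P_x$ is a non-zero $G(K_{w_0})$-map from $\pi$ to the space of smooth cuspidal functions on $G(K) \backslash G(\A_K)/\varpi^{\mathbb{Z}}$. Its image is fixed by $G(\mathcal{O}_w)$ for $w \neq w_0,w_1$. That space is a direct sum of irreducible representations (\S~5 of \cite{bj}), and we take for $\Pi$ any summand to which the image projects non-trivially. \qed

\bigskip

\noindent{\bf 3.5.} \emph{Proof of theorem.} The right hand side of \eqref{thm} has properties (i)--(vi), by \S\S~2.1--2.3. In particular, (iv) follows from \eqref{psi} and \eqref{det}, and (v) from \eqref{ind}, \eqref{sum} and \eqref{pairs}. For (vii), let $\Sigma$ correspond to $\Pi$ under (A), and consider the representation $R = \TI(\Sigma)$ of $\W_k$. If $v$ does not split, we can take the element $\theta$ of \S~2.2 in $\W_{k_v}$, so $R_v \simeq \TI(\sigma(\Pi_v))$. If $v$ splits, then $\W_{k_v} \subset \W_K$ and $R_v \simeq \sigma(\Pi_w) \otimes \sigma(\Pi_{w'})$. By \eqref{pairs}, the $\gamma$-factor of $R_v$ is then \eqref{split}, however ramified $\Pi_v$ may be. Hence (vii) is statement (B) for $R$.

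Now let $\gA$ be any rule with properties (i)--(v) and (vii), and put
\begin{equation*}
   \delta(E/F,\pi) = \gA(s,\pi,\psi) \big/ \gamma_F^{\rm Gal}(s,\TI(\sigma(\pi)),\psi).
\end{equation*}
This function of $s$ is independent of $\psi$ by (iv), and depends only on the isomorphism class of $(E/F,\pi)$ by (i) and (ii). It equals $1$ in degree one by (iii). In the situation of (v), we have $\delta(E/F,\pi) = \prod \delta(E/F,\pi_i)$. It follows that $\delta(E/F,\pi) = 1$ whenever $\pi$ is unramified, even if $E/F$ is ramified. It also follows that we need only treat essentially square integrable $\pi$.

Divide the functional equations of the two rules. The partial $L$-functions cancel, and so do the factors at all split places. What remains is
\begin{equation} \label{product}
   \prod_{v \in S, \ v \text{ not split}} \delta(K_v/k_v,\Pi_v) = 1.
\end{equation}

Given $E/F$, identify $F$ with the completion of $k = \mathbb{F}_q(t)$ at $t=0$, and write $E = F[X]/(Q_0)$ with $Q_0$ monic. By weak approximation, there is a monic quadratic $Q \in k[X]$ as close as we wish to $Q_0$ at $0$ and to $X(X-1)$ at $\infty$. By the lemmas of Krasner and Hensel, $K = k[X]/(Q)$ is then a separable quadratic extension of $k$ with one place $w_0$ above $0$, where $K_{w_0} \simeq E$ over $F$, and two places $w_1$, $w_2$ above $\infty$. It suffices to find a cuspidal automorphic representation $\Pi$ of $\GL_n(\A_K)$ such that
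\begin{equation} \label{goal}
   \Pi_{w_0} \simeq \pi, \qquad \Pi_w \text{ is unramified for } w \notin \{w_0,w_1,w_2\}.
\end{equation}
Indeed, take $S$ containing $0$ and $\infty$. The place $\infty$ does not occur in \eqref{product}, and every factor with $v \neq 0$ equals $1$. So $\delta(E/F,\pi) = 1$.

{\sc Case 1}: $\pi$ cuspidal. Lemma~3.4 provides $\Pi$.

{\sc Case 2}: $\sigma(\pi) \simeq \sigma(\rho) \otimes {\rm Sp}_m$, with $\rho$ cuspidal and $m > 1$. Deligne's Kloosterman sheaf (\cite{trig}, Th\'eor\`eme~7.8) is an $m$-dimensional $\ell$-adic representation of $\W_k$, unramified outside $\{0,\infty\}$. Inertia at $0$ acts on it unipotently, with a single Jordan block. At $\infty$ it is totally wild with Swan conductor $1$, so inertia at $\infty$ acts irreducibly. Let $V$ be its restriction to $\W_K$. Then $V_{w_0}$ is an unramified twist of ${\rm Sp}_m$, and after twisting $\rho$ we have $\sigma(\pi) \simeq \sigma(\rho) \otimes V_{w_0}$. Lemma~3.4 and (A) give an irreducible representation $T$ of $\W_K$, unramified outside $\{w_0,w_1\}$, with $T_{w_0} \simeq \sigma(\rho)$. Inertia at $w_2$ acts trivially on $T$, and it acts irreducibly on $V$ because $\infty$ splits. By Schur's lemma, a $\W_K$-stable subspace of $T \otimes V$ is therefore of the form $T' \otimes V$, and $T'$ must be $\W_K$-stable. Hence $T \otimes V$ is irreducible. The representation $\Pi$ attached to it by (A) satisfies \eqref{goal}. \qed

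\bigskip

\noindent{\bf 3.6. Remark.} Apart from dispensing with (vi), our statement differs from Theorem~3.3 in the arXiv version of \cite{hl} in two ways, and both changes are necessary.

First, that statement lists only (i)--(vi), although its proof uses (vii). The local properties alone do not suffice, nor do they reduce the theorem to cuspidal $\pi$. Indeed, they still hold if the Galois factor is multiplied by $2^r$, where $r$ is the rank of the monodromy operator of $\sigma(\pi)$.

Second, (iv) and (v) are printed there without the powers of $\eta_{E/F}(a)$ and $\lambda(E/F,\psi)$. This is a matter of normalization. We have
\begin{equation*}
   \lambda(E/F,\psi^a) = \eta_{E/F}(a) \lambda(E/F,\psi), \qquad \binom{n}{2} = \sum_i \binom{n_i}{2} + \sum_{i<j} n_in_j.
\end{equation*}
Also, in the setting of (vii), the product of the $\lambda(K_v/k_v,\Psi_v)$ over the non-split $v \in S$ is $1$, by (B) for the trivial character of $\W_K$ and for its induction to $\W_k$. Therefore a rule satisfies the properties as printed if and only if its product with $\lambda(E/F,\psi)^{n(n-1)/2}$ satisfies ours. So Theorem~3.3 shows that the printed properties also determine a unique rule, namely
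\begin{equation*}
   \lambda(E/F,\psi)^{-n(n-1)/2} \, \gamma_F^{\rm Gal}(s,\TI(\sigma(\pi)),\psi).
\end{equation*}

\section{Langlands-Shahidi factors, $L$-functions and root numbers}

\noindent{\bf 4.1. Generic representations.} The Langlands-Shahidi method first produces a rule on the triples with $\pi$ generic. Property (vii) makes sense for such a rule, since the local components of a cuspidal automorphic representation are generic. Multiplicativity takes the following form.

\begin{itemize}
\item[(v)$'$] \emph{The formula in (v) holds whenever the $\pi_i$ are generic and $\pi$ is the generic constituent of the representation induced from $\pi_1 \otimes \cdots \otimes \pi_d$.}
\end{itemize}

\medskip

\noindent{\bf Corollary} (of the proof). \emph{A rule on generic triples with properties (i)--(iv), (v)$'$ and (vii) is given by \eqref{thm}.}

\medskip

\noindent\emph{Proof.} In the situation of (v)$'$, the representations of $\W_E$ underlying $\sigma(\pi)$ and $\bigoplus \sigma(\pi_i)$ are isomorphic. Since Galois $\gamma$-factors ignore the monodromy operator, they satisfy (v)$'$. Thus $\delta(E/F,\pi)$ is the product of the $\delta(E/F,\rho)$ over the cuspidal support of $\pi$, which consists of characters when $\pi$ is unramified. The argument of \S~3.5 now applies, and only {\sc Case}~1 is needed. \qed

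\medskip

For the factors $\gamma_{E/F}(s,\pi,r_{\mathcal{A}},\psi)$, these properties are part of their construction; see \S~6 of \cite{luis}, and \cite{ls} for the normalization with Langlands constants. The factors for pairs that occur there are those of \cite{jpss}, by the local argument of \cite{sha}. This gives \eqref{maineq} for generic $\pi$. For other $\pi$ the Asai factor is defined by the formula in (v), so \eqref{maineq} holds on all of $\mathscr{A}_{\rm quad}(p)$.

\bigskip

\noindent{\bf 4.2. $L$-functions and root numbers.} We recall how Theorem~4.3 of \cite{hl} follows. For tempered $\pi$, one defines $L(s,\pi,r_{\mathcal{A}})^{-1}$ as the polynomial in $q^{-s}$, with constant term $1$, which has the same zeros as the $\gamma$-factor. The $\varepsilon$-factor is then defined by the relation of \S~2.1. The parameter $\tau = \TI(\sigma(\pi))$ is tempered, so the poles of $L(s,\tau)$ have $\Re(s) \leq 0$ and those of $L(1-s,\widetilde{\tau})$ have $\Re(s) \geq 1$. They cannot cancel, and \eqref{maineq} gives
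\begin{equation*}
   L(s,\pi,r_{\mathcal{A}}) = L(s,\TI(\sigma(\pi))), \qquad
   \varepsilon_{E/F}(s,\pi,r_{\mathcal{A}},\psi) = \varepsilon(s,\TI(\sigma(\pi)),\psi).
\end{equation*}
For general $\pi$, the left hand sides are defined from the tempered case by the analogues of (v) and (vi), with the Langlands constants placed in the $\varepsilon$-factor. By \eqref{sum} and the preservation of $L$- and $\varepsilon$-factors of pairs, the right hand sides obey the same formulas. So both equalities hold for every $\pi$.

\end{document}
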